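# Dynamic Information Design in Allocation with Costly Verification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal allocates goods without money and can verify agents' claims at a cost. When each agent receives one signal, it is known that she can do no better than to inform him fully. We solve her problem when she also controls when agents learn. She may run any finite sequence of private experiments, adapt them to earlier reports, correlate their choice across agents and verify along the way. Agents may start with arbitrary independent private information. A descending clock, which informs middle types first and extreme types last, approximates or beats every equilibrium of every such protocol. The principal's value is the maximum of an explicit concave program, which we solve for one agent and every prior. With initially uninformed agents, she gains strictly whenever the one-shot optimum verifies at all, and no agent need be verified with probability above $1/e$. Efficient allocation between two symmetric agents requires exactly one third of the verifications needed under full information.

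## 1 Introduction

This paper asks what a principal should let agents learn, and when, if she allocates goods without money and must pay to verify what the agents say. The environment is that of Ben-Porath, Dekel and Lipman (2014), henceforth BDL. Every agent wants a good, his type is the principal's value from giving it to him, and a false claim can be punished only by withholding the good. Chen, Hu and Yang (2022), henceforth CHY, add information design: each agent receives one signal about his type, independently of the others. They find that full information is best for the principal, so the power to design information is worth nothing to her. They leave correlated designs open.

In the leading applications, agents learn in stages that the principal controls. A funding agency can decide which pilot studies an applicant runs and in what order. An investor can set a startup's sequence of market tests. In both cases the principal can ask for a report after each stage.

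An example shows why this matters. One agent is good with probability $g$, and the principal wants to allocate exactly when he is good. If he knows his type, every claim to be good must be checked. Suppose instead that good types are told the news a few at a time and must claim the good at once. When a mass $x$ of good types remains untold, an agent who has heard nothing wins with probability $x/(x+1-g)$ by waiting. A claim can therefore go unchecked with that probability without tempting him. The total probability of a check falls from $g$ to
$$\int_0^g\frac{1-g}{x+1-g}\,dx=-(1-g)\ln(1-g).$$
At $g=0.99$, this is a fall from $0.99$ to less than $0.05$, with no change in the allocation.

Our main result, Theorem 1, solves the general problem. It covers any number of asymmetric agents, any feasibility constraint that allows goods to be withheld, and arbitrary initial private information. Each agent faces a descending clock, which shows the probability with which a claim made now would win without a check. He learns his type when the clock reaches a level that we give explicitly. For any other protocol, such clocks give every agent the same winning probability and the principal at least as much allocation surplus, and in the limit they check every agent no more often. The principal's problem thus becomes a concave program. BDL's problem is the case in which agents know everything at the start.

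With one agent, the optimum has the same shape for every prior. The allocation probability is zero for low types, rises along an exponential curve, is flat on an interval whose length is the checking cost, and then jumps to one. If the agent is initially uninformed, two scalar equations determine it.

With several uninformed agents, the good goes to the highest score, and each agent's types are bunched around his ex ante winning probability. The principal strictly improves on the one-shot optimum whenever that optimum uses checks. The theorem also speaks to CHY's question about correlation. Correlating the choice of experiments, or telling agents about their rivals' reports, adds nothing to the clocks. If instead experiments may directly reveal rivals' types, the first best is attainable for elementary reasons.

After a review of earlier work, Section 2 gives the model and Section 3 the one-shot benchmark. Section 4 contains the main theorem. Sections 5 and 6 apply it to one agent and to several, and Section 7 concludes. Proofs are in Appendix A.

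### Related literature

The paper draws on work on costly verification, on sequential disclosure, and on martingale embeddings.

Costly verification goes back to Townsend (1979). BDL's model without transfers has been extended to limited penalties (Mylovanov and Zapechelnyuk 2017; Li 2020), collective decisions (Erlanson and Kleiner 2020), a privately informed principal (Kattwinkel and Knoepfle 2023), noisy private information (Khalfan 2023) and goods of different qualities (Hu and Li 2026). These papers take the agents' information about their own types as given. CHY, the closest paper, design it in one shot.

The idea that gradual learning disciplines a biased agent is due, in cheap talk, to Ivanov (2015, 2016) and Frug (2018). Our protocols extend Ivanov's, in which the principal chooses experiments whose results only the agent sees. Keeping an agent just willing to wait is also central to Ely and Szydlowski (2020). With transfers, Eső and Szentes (2007) and Bergemann and Wambach (2015) study disclosure by a seller. Krähmer (2020) and Zhu (2023) show that a principal who secretly randomizes over experiments can elicit their results for free. We rule this out by assuming that an agent knows which experiment is run.

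The two-sided order in which our clock releases types is that of the Skorokhod embedding of Perkins (1986), which makes the running minimum of a continuous martingale as large as possible given its terminal law; see also Hobson and Pedersen (2002). Parts 1 and 3 of Lemma 1 are quantile versions of that construction and its optimality. What we add is the reduction of the verification problem to this one, the extension to interacting agents, and the solution for the optimal allocation.

## 2 The model

### 2.1 Preliminaries

There are $n$ agents. The principal chooses an allocation $X$ from a nonempty set $\mathcal X\subseteq\{0,1\}^n$, where $X_i=1$ means that agent $i$ wins a good. Changing a coordinate from one to zero preserves feasibility. The leading case is a single good, $\sum_iX_i\le1$. The principal receives $\sum_i(t_i-R)X_i$, where $R$ is her reserve value and $t_i$ is agent $i$'s type, and she pays $c_i>0$ for each check of agent $i$. Each agent maximizes his probability of winning.

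Types are bounded. At the outset, agent $i$ privately observes a signal $\theta_i$, and the pairs $(\theta_i,t_i)$ are independent across agents. We write
$$t_i=\tau_i(\theta_i,r_i),$$
where $\tau_i(\theta_i,\cdot)$ is the conditional quantile function and the *rank* $r_i$ is uniform on $(0,1)$ and independent of $\theta_i$. Ranks within an atom are assigned by lottery. An agent is *uninformed* if $\theta_i$ is constant, as in CHY. In BDL, $\theta_i=t_i$. All spaces are standard Borel and all maps are measurable.

### 2.2 Protocols

The principal commits to a *protocol*. Each agent first sends her a private report. Finitely many rounds follow, each with three stages.

1. The principal sends each agent a private *notice*. It contains an arbitrary message, names an experiment, and says whether he will be checked in this round. The notices may be random and may depend on everything she has seen.
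2. Each agent privately observes the signal produced by his experiment. An experiment specifies the distribution of this signal as a function of $r_i$ and of the agent's own history. Signals are drawn independently given these variables.
3. Each agent sends a private report. If he is checked, the principal pays $c_i$ and sees $\theta_i$, $r_i$ and all his signals so far.

After the last round she chooses $X$, possibly at random.

A check here reveals both the true type and the agent's information. Our upper bound therefore also applies to weaker checks. The protocols that approach the bound need a check to reveal only the agent's information, as in CHY.

### 2.3 Mechanism design and information design

Let $V$ be the supremum of the principal's expected payoff over all protocols and all their Bayes–Nash equilibria.

An *allocation rule* maps each profile $(\theta_i,r_i)_{i\le n}$ to a lottery on $\mathcal X$. It induces interim winning probabilities $P_i(\theta_i,r_i)$. Let $\mathcal P$ be the set of induced profiles $P=(P_1,\dots,P_n)$ in which each $P_i$ is nondecreasing in $r_i$. A bar denotes the average over ranks: $\bar P_i(\theta_i)=\int_0^1P_i(\theta_i,r)\,dr$. Lebesgue measure is written $|\cdot|$.

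## 3 Benchmark optimal mechanism for one-shot information

An agent who knows his type can claim any other. No claim can then win unchecked with a probability above that of the least successful type. For uninformed agents who are told their types at once, this gives the value
$$V^0=\max_{P\in\mathcal P}\ \sum_i\mathbb E\big[(t_i-R)P_i-c_i(P_i-\inf P_i)\big].$$

**Proposition 1** (BDL; CHY, Propositions 6 and 10). *Consider CHY's setting: there is one good, types have positive densities on intervals, each uninformed agent receives one signal independently of the others, and a check reveals that signal. Full information is principal-optimal and yields $V^0$.*

BDL show that $V^0$ is attained by a favored-agent mechanism, which bunches each agent's lowest types. With one agent,
$$V^0=\max\{\mathbb E[t]-R,\ \mathbb E(t-R-c)^+\}.$$
We use Proposition 1 only for comparison.

## 4 Principal-optimal information design

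### 4.1 Waivers

Fix a nondecreasing function $P:(0,1)\to[0,1]$. For $0\le\alpha\le r<1$, let
$$M_P(\alpha,r)=\frac{\int_0^\alpha P+\int_r^1P}{\alpha+1-r}$$
be the average of $P$ over the pool of ranks below $\alpha$ or above $r$. Define the *waiver*
$$W_P(r)=\min\Big\{P(r),\ \min_{0\le\alpha\le r}M_P(\alpha,r)\Big\}.\tag{W}$$
This will be the probability with which rank $r$ wins without a check. Since $M_P(r,r)=\bar P$, we have $W_P\le\bar P$. For $\varphi\in[0,1]$, put
$$B(P,\varphi)=\int_0^1\min\{\varphi,W_P(r)\}\,dr.$$

**Lemma 1.**

1. *For $z\in[0,\bar P]$, the set $\{W_P\ge z\}$ is an interval and $\int_{\{W_P<z\}}(P-z)=0$. Moreover, $W_P=P$ wherever $P\le\bar P$, and $W_P$ is nonincreasing on $\{P>\bar P\}$.*
2. *If $(P_y,\varphi_y)$ is a random pair, then $B(\mathbb EP_y,\mathbb E\varphi_y)\ge\mathbb EB(P_y,\varphi_y)$.*
3. *Let $P_y$ be random with $\bar P_y\ge\varphi$ almost surely. Let $P$ be the quantile function of $P_y(r)$, where $r$ is uniform and independent of $y$. Then $B(P,\varphi)\ge\mathbb EB(P_y,\varphi)$.*

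Parts 2 and 3 say that $B$ is concave in two senses: under averaging of quantile functions, and under mixing of distributions. The first will handle what an agent hears from the principal. The second will handle what he learns about himself.

For a component $P_i$ of a profile in $\mathcal P$, define
$$\varphi(P_i)=\operatorname*{ess\,inf}_{\theta_i}\bar P_i(\theta_i),\qquad w_i(\theta_i,r_i)=\min\{\varphi(P_i),\,W_{P_i(\theta_i,\cdot)}(r_i)\},$$
$$C(P_i)=\mathbb E[P_i-w_i].$$
The cap $\varphi(P_i)$ is the winning probability of the agent with the worst initial signal.

### 4.2 Clock protocols

Fix $P\in\mathcal P$, an allocation rule that induces it, and an integer $K\ge1$. Agent $i$'s clock takes the values $z_{ik}=(1-k/K)\varphi(P_i)$ for $k=1,\dots,K$. Given $\theta_i$, a rank is *due* in the first round $k$ in which $w_i(\theta_i,r_i)\ge z_{ik}$. The *$K$-round clock protocol* runs as follows.

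1. Each agent reports $\theta_i$. Due dates are computed from this report.
2. In round $k$, the experiment shows the agent his rank if it is due in that round, and says "not yet" otherwise. He either claims a rank that is due in round $k$, which ends his reporting, or waits. He is told nothing about the other agents.
3. The principal draws an allocation from the allocation rule at the reported signals and claimed ranks. If some agent never made a claim, she allocates nothing.
4. In one further round, a selected agent who claimed in round $k$ is checked with probability $1-z_{ik}/P_i$, where $P_i$ is evaluated at his claim. He receives the good unless the check exposes a lie.

By Lemma 1, the set of released ranks is an interval that grows in both directions. An agent who is still waiting knows only that he is either very good or very bad. The two possibilities balance so that his expected winning probability equals the clock value.

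### 4.3 The main result

**Theorem 1.**

1. *For every $P\in\mathcal P$ and every $K$, truth-telling is an equilibrium of the $K$-round clock protocol. Agent $i$ wins with probability $P_i(\theta_i,r_i)$, and his ex ante probability of being checked is at most $C(P_i)+1/K$.*
2. *For every equilibrium of every protocol there is a $P\in\mathcal P$ such that, for every $i$,*
$$\mathbb E[X_i\mid\theta_i]=\bar P_i(\theta_i),\qquad \mathbb E[t_iX_i]\le\mathbb E[t_iP_i],\qquad \Pr(i\text{ is checked})\ge C(P_i).$$
3. *Consequently,*
$$V=\max_{P\in\mathcal P}\ \sum_i\Big(\mathbb E[(t_i-R)P_i]-c_iC(P_i)\Big).\tag{OPT}$$
*The objective is concave and the maximum is attained. The $K$-round clock protocol for a maximizer yields at least $V-\sum_ic_i/K$.*

Here is the idea behind part 2. An agent's expected winning probability is a martingale, and at any moment he can abandon the truth and impersonate someone whose history so far looks the same. His probability of winning unchecked is therefore limited by the lowest value that this martingale takes along the way. The waiver $W_P$ is the best such running minimum.

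This argument alone is not enough. The principal's messages can move the martingale with no incentive constraint, and they can make the allocation nonmonotone in different ways after different histories. The proof handles this by constructing new, independent ranks for all agents at once.

Part 2 holds agent by agent. Clocks therefore also suffice if the principal has a limited checking budget or cares about the agents' payoffs.

If $\theta_i=t_i$, nothing is gained by letting $P_i$ vary with the rank. Then $w_i=\varphi(P_i)$, and (OPT) is BDL's program. If the agents are uninformed, then $w_i=W_{P_i}$, and (OPT) is the benchmark program with $\inf P_i$ replaced by $W_{P_i}$.

## 5 A single agent

Let $n=1$ and drop the subscript. For $b\in\mathbb R$ and $\varphi\in[0,1)$, put $a=b+c\ln(1-\varphi)$ and
$$S_{b,\varphi}(t)=\begin{cases}0&t\le a,\\ 1-e^{-(t-a)/c}&a<t\le b,\\ \varphi&b<t<b+c,\\ 1&t>b+c.\end{cases}$$
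An atom at $b+c$ may be split, with its lower ranks receiving $\varphi$ and its higher ranks $1$.

**Proposition 2.** *For any initial information, (OPT) is solved either by $P\equiv1$ or, for a single number $\varphi\in[0,1)$, by*
$$P=S_{b(\theta),\varphi}(t).$$
*Here $b(\theta)$ is the largest $b\le R$ at which the winning probability given $\theta$ can be made at least $\varphi$. If $b(\theta)<R$, an atom is split so that this probability equals $\varphi$. Otherwise the whole atom receives $1$.*

The whole design problem thus reduces to the choice of one number. For an uninformed agent, that number can be found explicitly.

**Proposition 3.** *Suppose that the agent is uninformed and that his type has a continuous distribution function $F$. Let $b$ solve*
$$b+\int_b^{b+c}(t-b)\,dF(t)=R,\tag{1}$$
*and consider the equation*
$$\frac1c\int_a^be^{(b-y)/c}F(y)\,dy=1-F(b+c).\tag{2}$$

1. *If (2) has a solution $a\le b$, then $S_{b,\varphi}$ with $\varphi=1-e^{-(b-a)/c}$ solves (OPT), and*
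$$V=\mathbb E\max\{t,a\}-R.$$
2. *Otherwise $P\equiv1$ solves (OPT), and $V=\mathbb E[t]-R$.*

Unlike the benchmark, the optimum is typically random. Types between $a$ and $R$ sometimes win although they destroy value. Their chance of winning makes waiting more attractive, which lets the principal check the top types less.

**Example 1.** Let $t$ be uniform on $[0,1]$, with $R=1/2$ and $c<1$. Equations (1) and (2) become
$$b=(1-c^2)/2,\qquad (a+c)e^{(b-a)/c}=1,$$
and $V=a^2/2$. At $c=0.1$ we obtain $a\approx0.432$. The payoff rises from $V^0=0.080$ to $V\approx0.093$, and the probability of a check falls from $0.40$ to about $0.29$.

For $c\ge1/2$, a check costs at least as much as any allocation is worth, and $V^0=0$. Yet $V>0$ for every $c<1$, because $ce^{b/c}>1$ and hence $a>0$. Checking a few top types is then worthwhile because it lets the principal separate middle types from bad ones.

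## 6 Multiple agents

In this section the agents are uninformed, and each $\tau_i$ is continuous and strictly increasing.

### 6.1 The optimal allocation

**Proposition 4.**

1. *For every $P\in\mathcal P$,*
$$C(P_i)\le-(1-\bar P_i)\ln(1-\bar P_i)\le1/e.$$
2. *If some solution of the benchmark program checks with positive probability, then $V>V^0$.*
3. *If $P$ solves (OPT) and $P_i$ is not almost everywhere constant, then $P_i=\bar P_i$ on an interval of types of length at least $c_i$.*

The bound in part 1 is attained by the two-type allocation of the introduction. Part 3 shows where the optimum must distort. In BDL, bunching occurs at the bottom. Here it occurs around the agent's ex ante winning probability. By Lemma 1, as the clock becomes continuous, types in or below this interval are never checked. Above it, the probability of a check increases with the type.

The optimal allocation can be described by scores. A *pooling plan* $\pi$ assigns to each rank $r$, possibly at random, either the rank itself or a pool $(0,\alpha)\cup(r,1)$ with $\alpha\le r$. Draw $r$ uniformly, apply the plan, and draw a rank uniformly from the resulting set. Let $\omega_\pi$ be the density of the rank so obtained. Given plans $\pi_1,\dots,\pi_n$, define
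$$s_i=\tau_i-R-c_i+c_i\omega_{\pi_i}.$$
Agent $i$'s *score* $\hat s_i$ is the derivative of the greatest convex minorant of $r\mapsto\int_0^rs_i$, that is, the ironed version of $s_i$ (Myerson 1981).

**Proposition 5.** *The principal's value is*
$$V=\min_{\pi_1,\dots,\pi_n}\ \mathbb E\max_{x\in\mathcal X}\sum_ix_i\hat s_i(r_i).$$
*For minimizing plans, every allocation rule that induces a solution of (OPT) almost surely maximizes the total score.*

**Example 2.** Two agents with the same type distribution compete for one good, and every type exceeds $R$. The efficient allocation has $P_i(r)=r$. Since $\inf P_i=0$, under full information it requires checking every winner.

The clock starts at $1/2$. When it shows $z$, it releases the two ranks $z$ and $z+\sqrt{1-2z}$. Hence
$$\int_0^1W_{P_i}=\int_0^{1/2}\sqrt{1-2z}\,dz=\frac13,$$
and the expected number of checks tends to $2(\frac12-\frac13)=\frac13$.

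No efficient protocol uses fewer. The profile $P$ that Theorem 1 associates with such a protocol yields the first-best surplus, so it must be $P_i(r)=r$. The constant $1/3$ does not depend on the type distribution.

### 6.2 Correlated information

A protocol may correlate the choice of experiments across agents, adapt one agent's experiments to another's reports, and pass reports on. It may also check early and use the findings to search. The clock does none of these things, so by Theorem 1 they have no value.

Two restrictions remain: an agent's experiment concerns his own type, and he knows which experiment it is. Without either one, the problem becomes trivial.

If experiments may reveal rivals' types and $n\ge2$, show every agent the whole type profile. Ask each for the efficient allocation and implement it only if all agree. Truth-telling is an equilibrium that attains the first best without checks.

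If the experiment may be secret, use the idea of Krähmer (2020) and Zhu (2023). Show agent $i$ the number $r_i+e_i$ modulo one, where the keys $e_i$ are independent, uniform and known only to the principal. Every report then decodes to a rank that is uniform from his point of view. He is willing to report truthfully, and the first best is again attained.

## 7 Concluding remarks

The conclusion that a principal cannot profit from information design in allocation with costly verification depends on information arriving all at once. When she controls its timing, she still reveals everything in the end, but in an order that sustains the agents' hopes and so replaces some of the checking. The saving is limited by what agents know at the start, through the cap $\varphi(P_i)$.

Several limits of the analysis remain. Types are independent, checks are announced, and the principal commits. The value $V$ is approached, in general, only as the number of rounds grows. With several agents we obtain a concave program and properties of its solutions, but no closed form. Correlated types and limited penalties are natural next questions.

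## Appendix A: Proofs

### Proof of Lemma 1

*Part 1.* Fix $z\in[0,\bar P]$ and let $\alpha_z=|\{P<z\}|$. Let $\gamma_z$ be the largest $\gamma\in[\alpha_z,1]$ with $\int_{\alpha_z}^\gamma(P-z)\le\bar P-z$. Since $\int_{\alpha_z}^1(P-z)\ge\bar P-z\ge0$, continuity gives
$$\int_{\alpha_z}^{\gamma_z}(P-z)=\bar P-z.\tag{3}$$

Suppose that $P(r)\ge z$, so that $r\ge\alpha_z$. The map $\alpha\mapsto\int_0^\alpha(P-z)$ is minimized at $\alpha_z$. Hence $W_P(r)\ge z$ if and only if
$$\int_0^{\alpha_z}(P-z)+\int_r^1(P-z)\ge0,$$
which is equivalent to $r\le\gamma_z$. Therefore
$$\{W_P\ge z\}=\{r:P(r)\ge z,\ r\le\gamma_z\}.\tag{4}$$
This is the interval from $\alpha_z$ to $\gamma_z$, up to endpoints. By (3), the integral of $P-z$ over its complement is zero.

If $z=P(r)\le\bar P$, then $P=z$ on $(\alpha_z,r)$. So $r\le\gamma_z$ and $W_P(r)=P(r)$. If $r<r'$ and $P(r)>\bar P$, then (4) with $z=W_P(r')$ gives $W_P(r)\ge W_P(r')$.

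*Part 2.* For each $r$, the quantity $\min\{\varphi,W_P(r)\}$ is an infimum of linear functionals of $(P,\varphi)$, each of which commutes with expectation.

*Part 3.* Fix $z\le\varphi$. Let $Y=P_y(r)$ and $e(x)=\Pr(W_{P_y}(r)\ge z\mid Y=x)$. We may take $e(x)=0$ for $x<z$. Applying (3) to each $P_y$ gives $\mathbb E[e(Y)(Y-z)]=\bar P-z$.

Since $Y$ has the law of $P(r)$, the function $e\circ P$ takes values in $[0,1]$, vanishes below $\alpha_z$, and satisfies $\int(e\circ P)(P-z)=\bar P-z$. Put $m=\int e\circ P$. As $P$ is nondecreasing,
$$\int_{\alpha_z}^{\alpha_z+m}(P-z)\le\int(e\circ P)(P-z)=\bar P-z.$$
So $m\le\gamma_z-\alpha_z$, that is, $\Pr(W_{P_y}(r)\ge z)\le|\{W_P\ge z\}|$. Integrate over $z\in[0,\varphi]$. ∎

### Proof of Theorem 1, part 1

After changes on null sets, we may assume that $\bar P_i(\theta_i)\ge\varphi(P_i)$ for every $\theta_i$ and that the allocation rule induces $P_i$ at every claim. To arrange the latter, when only agent $i$ makes an exceptional claim, select him alone with probability $P_i$ at that claim.

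Suppose that the other agents are truthful. Their claims are independent of everything agent $i$ observes. A true claim wins with probability $P_i$. A claim made in round $k$ that is false, or that follows a false initial report, wins only if he is selected and not checked. This has probability $z_{ik}$. His first lie can take three forms.

- He misreports $\theta_i$. He then obtains at most $\varphi(P_i)\le\bar P_i(\theta_i)$, and the right side is his truthful payoff.
- He is shown $r_i$ in round $k$ and does not claim it. Any claim he makes now or later is false. He obtains at most $z_{ik}\le w_i\le P_i(\theta_i,r_i)$.
- He is told "not yet" in round $k$ and makes a claim. The claim is false, so he obtains $z_{ik}$. Since $z_{ik}\le\varphi(P_i)$, he knows exactly that $W_{P_i(\theta_i,\cdot)}(r_i)<z_{ik}$. By Lemma 1, continuing truthfully also yields $z_{ik}$.

Truth-telling is therefore optimal after every truthful history. A rank due in round $k$ is checked with probability $P_i-z_{ik}\le P_i-w_i+1/K$. ∎

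### Proof of Theorem 1, part 2

Fix a protocol and an equilibrium. By perfect recall, we may take all strategies, including the principal's, to be behavior strategies.

**Step 1. Records.** Agent $i$'s *record* lists the following entries in order:

- $\theta_i$, and then his initial report;
- for each round, his notice, and then the triple consisting of his signal, his report and the finding of the check (empty if there is none);
- finally, $X_i$.

Call the notices and $X_i$ *outside entries*, and the rest *own entries*. Let $J$ be the number of entries, $h_i^j$ the first $j$ of them, and $h^j=(h_1^j,\dots,h_n^j)$. The *public part* of a record consists of its notices, reports and findings. An agent who has not been checked knows his whole record. We use two facts.

**(A)** Given $h^j$, the ranks are independent. The law of $r_i$ depends only on $h_i^j$ and is unchanged by an outside entry. If the next entries are own entries, they are conditionally independent, and agent $i$'s has a law $\kappa_i(\cdot\mid h_i^j)$ that depends only on his record.

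This follows by induction. Outside entries are drawn from a law that depends only on $h^j$. Own entries are drawn independently from laws that depend only on $(r_i,h_i^j)$, so Bayes' rule preserves the product form.

**(B)** The law $\kappa_i(\cdot\mid h_i^j)$ of an outside entry depends only on the public part of $h_i^j$. The same kernel gives its law conditional on everything agent $i$ has observed or drawn, whatever strategy he uses, provided that the others follow the equilibrium.

To see this, let $\zeta$ collect the other agents' pairs $(\theta_l,r_l)$ and the random draws behind their signals, their reports and the principal's decisions. It is independent of $(\theta_i,r_i)$ and of agent $i$'s draws. His outside entries are functions of $\zeta$ and the public part of his record. The conditional law of $\zeta$ is therefore unaffected by own entries. At outside entries it is updated by a rule that involves only the public part. Versions of this rule that are measurable in the public part exist because the spaces are standard Borel.

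**Step 2. What a liar can obtain.** Fix $i$ and drop the subscript. We define numbers $G(h)$, $U(h)$, $D(h)$ and a nondecreasing function $Q_h$ by backward recursion on records. On a complete record,
$$G=X_i,\qquad U=D=X_i\,\mathbf 1\{i\text{ is never checked}\},\qquad Q_h\equiv X_i.$$
On a shorter record $h$, let the next entry be $y\sim\kappa(\cdot\mid h)$.

- In all cases, $G(h)=\mathbb EG(h,y)$ and $U(h)=\mathbb EU(h,y)$.
- If $y$ is an outside entry, $D(h)=\mathbb ED(h,y)$ and $Q_h=\mathbb EQ_{h,y}$ pointwise.
- If $y$ is an own entry, $D(h)=\operatorname{ess\,sup}_yD(h,y)$. Also, $Q_h$ is the left-continuous quantile function of $Q_{h,y}(r)$, where $r$ is uniform and independent of $y$.

These objects are measurable; for $D$, write the essential supremum as a limit of $L^p$ norms. Here $G$ is the conditional probability of winning and $U$ that of winning unchecked. By induction, $\bar Q_h=G(h)$. Also, $D(h)=0$ once a check has been announced.

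We claim that at every own entry,
$$G(h,y)\ge D(h)\quad\text{almost surely}.\tag{5}$$

Fix $\eta>0$. From a record $h$ with no announced check, the agent can proceed by building a fictitious record. At each own entry, starting from the current fictitious record $h'$, he draws $y'$ from $\kappa(\cdot\mid h')$ conditioned on
$$D(h',y')\ge D(h')-\eta.$$
This event has positive probability. He appends $y'$ and sends the report it contains. At each outside entry he appends the actual entry.

Until a check is announced, the fictitious and actual records have the same public part. By (B) and backward induction, he wins unchecked with probability at least $D(h)-J\eta$, whatever his actual information.

If (5) failed, then for some $\eta$ the event $G(h,y)<D(h)-J\eta$ would have positive probability. On this event $D(h)>0$, so no check has been announced. The agent therefore knows $(h,y)$ before he sends the report in $y$. Switching to the procedure above on this event would be a profitable deviation. This proves (5).

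**Step 3. The bound on checks.** We show by backward induction that
$$U(h)\le B(Q_h,D(h))\quad\text{almost surely}.\tag{6}$$
On a complete record, both sides equal $D(h)$. At an outside entry, apply part 2 of Lemma 1. At an own entry, $D(h,y)\le D(h)$ almost surely, so
$$U(h)\le\mathbb EB(Q_{h,y},D(h,y))\le\mathbb EB(Q_{h,y},D(h))\le B(Q_h,D(h)).$$
The last inequality is part 3 of Lemma 1, whose hypothesis is (5).

Define $P_i(\theta_i,\cdot)=Q_{\theta_i}$, the function attached to the record with one entry. Then $\bar P_i(\theta_i)=G(\theta_i)=\mathbb E[X_i\mid\theta_i]$.

Applying (5) to the first entry gives $D(\varnothing)\le\varphi(P_i)$. Hence $D(\theta_i)\le\varphi(P_i)$ almost surely. By (6), agent $i$ wins unchecked with probability at most $\mathbb Ew_i$. He wins with probability $\mathbb EP_i$, so he is checked with probability at least $C(P_i)$.

**Step 4. The profile $P$ is feasible.** On an enlarged probability space we construct variables $\rho_i^j$, for $j=J,\dots,1$, with two properties:

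(i) $\rho_1^j,\dots,\rho_n^j$ are independent, uniform, and jointly independent of $h^j$;

(ii) $\mathbb E[X_i\mid h_i^j,\rho_i^j]=Q_{h_i^j}(\rho_i^j)$ for every $i$.

For $j=J$, take new independent uniform variables.

If entry $j+1$ is an outside entry, set $\rho_i^j=\rho_i^{j+1}$. Property (i) is inherited. Property (ii) follows by averaging over that entry, which is independent of $\rho_i^{j+1}$ given $h_i^j$.

If entry $j+1$ is an own entry, put $Y_i=Q_{h_i^{j+1}}(\rho_i^{j+1})$. By (A) and property (i) at $j+1$, the $Y_i$ are independent given $h^j$, and $Y_i$ has conditional quantile function $Q_{h_i^j}$. Let $\Phi_i$ be the corresponding distribution function. With new independent uniform variables $\xi_i$, set
$$\rho_i^j=\Phi_i(Y_i-)+\xi_i\big(\Phi_i(Y_i)-\Phi_i(Y_i-)\big).$$
This is the randomized probability transform. Given $h^j$, the $\rho_i^j$ are independent and uniform, which is (i). Moreover, $Q_{h_i^j}(\rho_i^j)=Y_i$ almost surely. The pair $(h_i^j,\rho_i^j)$ is a function of $(h_i^{j+1},\rho_i^{j+1},\xi_i)$, and the conditional expectation of $X_i$ given this triple is $Y_i$. This gives (ii).

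By (i), the profile $(\theta_i,\rho_i^1)_{i\le n}$ has the same law as $(\theta_i,r_i)_{i\le n}$. The conditional law of $X$ given that profile is an allocation rule. By (ii), it induces $P$. Hence $P\in\mathcal P$.

**Step 5. The bound on surplus.** Let $T_h$ be the quantile function of $t_i$ given agent $i$'s record $h$. We claim that
$$\mathbb E[t_iX_i\mid h]\le\int_0^1T_hQ_h\quad\text{almost surely}.$$
Equality holds on complete records. At an outside entry, $T_h$ does not change, by (A), and $Q_h$ is averaged. So the inequality is preserved.

At an own entry, draw $y\sim\kappa(\cdot\mid h)$ and an independent uniform $r$. The pair $(T_{h,y}(r),Q_{h,y}(r))$ has marginal quantile functions $T_h$ and $Q_h$. By the rearrangement inequality, its expected product is at most $\int T_hQ_h$. This completes the induction.

At $h=\theta_i$, the claim gives $\mathbb E[t_iX_i]\le\mathbb E[t_iP_i]$. ∎

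### Proof of Theorem 1, part 3

Given parts 1 and 2, it remains to prove concavity and attainment. The function $\varphi(\cdot)$ is concave, and $B$ is concave and nondecreasing in its second argument. So $C$ is convex.

For attainment, treat each cap as a separate variable $\varphi_i\in[0,1]$, subject to $\varphi_i\le\bar P_i(\theta_i)$ almost surely. Allocation rules form a weakly compact convex subset of $L^2$. Passing to interim probabilities is linear and continuous, and the monotonicity and cap constraints are closed and convex. The feasible set is therefore convex and weakly compact.

If a sequence $P^k$ of nondecreasing functions converges to $P$ almost everywhere, then $M_{P^k}(\alpha,r)\to M_P(\alpha,r)$ uniformly in $\alpha$, for each $r<1$. Hence $W_{P^k}\to W_P$ almost everywhere. Passing to subsequences and using bounded convergence shows that the objective is norm continuous. Being concave, it is weakly upper semicontinuous, so it attains its maximum. ∎

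### An inequality for one agent

Let $\tau$ be the quantile function of a distribution function $F$. Fix $a\le b$ and put $\varphi=1-e^{-(b-a)/c}$. Choose $d\in[0,1]$ with $\tau\le b+c$ on $(0,d)$ and $\tau\ge b+c$ on $(d,1)$. Let $P^*=S_{b,\varphi}\circ\tau$, with any atom at $b+c$ split at rank $d$. For $x\in[a,b]$, define
$$\beta(x)=\frac1c\int_a^xe^{(x-y)/c}F(y)\,dy.$$
Then $\beta$ is nondecreasing and $c\beta'=F+\beta$ almost everywhere. Writing $S=S_{b,\varphi}$, Fubini's theorem gives
$$\int_0^{F(x)}(S(x)-P^*)=\int_a^xS'(y)F(y)\,dy=(1-S(x))\beta(x).\tag{7}$$
In particular,
$$\overline{P^*}-\varphi=(1-\varphi)(1-d-\beta(b)).\tag{8}$$
Define
$$\lambda=\int_{F(b)}^d(\tau-b)+c(1-d-\beta(b)),$$
$$\sigma(r)=\begin{cases}\min\{\tau(r)-a,0\}&r\le d,\\ \tau(r)-b-c+|\{x\in[a,b]:\beta(x)\ge1-r\}|&r>d.\end{cases}$$

**Lemma 2.** *Suppose that $\overline{P^*}\ge\varphi$. For every nondecreasing $P:(0,1)\to[0,1]$ and every $\psi\in[0,1]$,*
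$$\int(\tau-b-c)P+cB(P,\psi)\le\int\sigma P+\lambda\psi\le\int\sigma^++\lambda\psi.\tag{9}$$
*Both inequalities are equalities at $(P^*,\varphi)$. The first is also an equality at $P\equiv1$, $\psi=1$.*

*Proof.* By (8), $F(b)\le d\le1-\beta(b)$. We bound $c\min\{\psi,W_P(r)\}$ on four ranges of $r$.

- For $r\le F(b)$, use $cP(r)$.
- For $F(b)<r\le d$, use $(b+c-\tau(r))P(r)+(\tau(r)-b)\psi$. Both weights are nonnegative and they sum to $c$.
- For $d<r\le1-\beta(b)$, use $c\psi$.
- For $r=1-\beta(x)$ with $x\in[a,b]$, use $cM_P(F(x),1-\beta(x))$.

Since $c\beta'=F+\beta$, a change of variables bounds the contribution of the last range by
$$\int_a^b\Big(\int_0^{F(x)}P+\int_{1-\beta(x)}^1P\Big)dx.$$
A rank $r\le F(b)$ receives weight $b-\max\{\tau(r),a\}$ in this integral. Collecting coefficients gives the first inequality in (9). The second is immediate. At $P\equiv1$ and $\psi=1$, all four bounds are equalities.

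Now consider $(P^*,\varphi)$. On the first two ranges, $P^*\le\varphi\le\overline{P^*}$, so $W_{P^*}=P^*$ by Lemma 1. On the second range, $P^*=\varphi$. Both bounds are therefore tight.

For $x\in[a,b]$, the map $\alpha\mapsto\int_0^\alpha(P^*-S(x))$ is minimized at $F(x)$. By (7), its minimum is $-(1-S(x))\beta(x)$. Since $P^*=1$ above $d$, it follows that
$$W_{P^*}(1-\beta(x))=M_{P^*}(F(x),1-\beta(x))=S(x)\le\varphi$$
whenever $\beta(x)>0$. This makes the fourth bound tight. The same calculation with $x=b$ shows that $W_{P^*}\ge\varphi$ on the third range, so that bound is tight too.

Finally, $P^*=0$ where $\sigma<0$, and $P^*=1$ where $\sigma>0$. ∎

### Proof of Proposition 2

Take a solution $P$ of (OPT) and put $\varphi=\varphi(P)$. If $\varphi=1$, then $P=1$ almost surely. Suppose that $\varphi<1$, and fix $\theta$.

Give any atom at $b+c$ the value one. The mean of $S_{b,\varphi}$ is then nonincreasing and left-continuous in $b$, and it tends to one as $b\to-\infty$. So $b=b(\theta)$ exists, and it is measurable in $\theta$.

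If $b<R$, the right limit of this mean is at most $\varphi$. That limit is the mean obtained by giving the atom the value $\varphi$. Some split of the atom therefore makes the mean exactly $\varphi$. In either case, the resulting rule $P^*$ satisfies
$$\overline{P^*}\ge\varphi,\qquad (R-b)(\overline{P^*}-\varphi)=0.$$

Conditional on $\theta$, the objective at $P$ is
$$\int(\tau-b-c)P+cB(P,\varphi)-(R-b)\bar P.$$
By Lemma 2 and $\bar P\ge\varphi$, this is at most $\int\sigma^++\lambda\varphi-(R-b)\varphi$. The rule $P^*$ attains this bound with cap $\varphi$. Since $\varphi(P^*)\ge\varphi$, the rule $P^*$ also solves (OPT). ∎

### Proof of Proposition 3

Let $H(b)$ be the left side of (1). It is the expectation of a variable that equals $t$ if $b<t\le b+c$ and equals $b$ otherwise. This variable is nondecreasing in $b$. So $H$ is nondecreasing and continuous, with $b\le H(b)\le b+c$. In particular, (1) has a solution.

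Take any pair $a\le b$ that satisfies (2), and put $d=F(b+c)$. Then $\beta(b)=1-d$, so $\overline{P^*}=\varphi$ and $\lambda=H(b)-b$. Lemma 2 with $\psi=\bar P$ bounds the objective of (OPT) at any $P$ by
$$\int\sigma P+(H(b)-R)\bar P.\tag{10}$$

*Part 1.* Here $H(b)=R$. So the objective is at most $\int\sigma^+$, and $P^*$ attains this value. Using $\int_a^b\beta=c\beta(b)-\int_a^bF$, and then (2) and (1),
$$\begin{aligned}\int\sigma^+&=\mathbb E(t-b-c)^++c(1-F(b+c))-\int_a^bF\\&=\mathbb E\max\{t,b\}-R-\int_a^bF\\&=\mathbb E\max\{t,a\}-R.\end{aligned}$$

*Part 2.* Define
$$\Gamma(x)=\frac1c\int_{-\infty}^xe^{(x-y)/c}F(y)\,dy-1+F(x+c).$$
If (2) has no solution, then $\Gamma(b)<0$. Since $\Gamma$ is continuous and eventually positive, it vanishes at some $b'>b$.

Choose $a'\le b'$ below the support of $F$. The pair $(a',b')$ satisfies (2). For this pair, $\sigma\ge0$ and $H(b')\ge R$. The bound (10) is therefore maximized by $P\equiv1$, where it is tight. ∎

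### Proof of Proposition 4

Drop the subscript and put $m=\bar P$.

*Part 1.* Since $P\le1$, equations (3) and (4) give
$$|\{W_P\ge z\}|\ge\frac{m-z}{1-z}\quad\text{for }z<m.\tag{11}$$
Hence
$$C(P)\le m-\int_0^m\frac{m-z}{1-z}\,dz=-(1-m)\ln(1-m)\le1/e.$$

*Part 2.* We always have $W_P\ge\inf P$. If an agent is checked with positive probability in the benchmark, then $\inf P<m$, and (11) gives $\int W_P>\inf P$. The benchmark solution therefore has a value above $V^0$ in (OPT).

*Part 3.* Put $\alpha=|\{P<m\}|$ and $\gamma=1-|\{P>m\}|$. Then $0<\alpha\le\gamma<1$ and $P=m$ on $(\alpha,\gamma)$. For small $\varepsilon>0$, let
$$L=(\alpha-\varepsilon,\alpha),\qquad N=(\gamma,\gamma+\varepsilon),\qquad \ell=\int_L(m-P),\qquad \nu=\int_N(P-m).$$
Both $\ell$ and $\nu$ lie in $(0,1]$.

Before applying the allocation rule, replace a rank $r\in L$ by $r'\in N$, and a rank $r'\in N$ by $r\in L$, with the same subprobability density
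$$\frac{(m-P(r))(P(r')-m)}{P(r')-P(r)}\in[0,1].$$
This preserves the uniform distribution, so the other agents' interim probabilities do not change. The agent's new rule is
$$\tilde P=P+\nu(m-P)\ \text{ on }L,\qquad \tilde P=P-\ell(P-m)\ \text{ on }N,$$
and $\tilde P=P$ elsewhere. It is nondecreasing and has mean $m$. It moves allocation mass $\delta=\ell\nu>0$ from $N$ to $L$, which costs at most $\delta(\tau(\gamma+\varepsilon)-\tau(\alpha-\varepsilon))$ in surplus.

The waiver changes as follows.

- On $(0,\gamma)$, it equals the winning probability both before and after the change. Its integral rises by $\delta$.
- On $N$, it equals the minimum pool average both before and after. It falls by at most $\delta/(1-\gamma-\varepsilon)$ at each rank.
- Above $N$, it does not fall, because $\int_0^x(\tilde P-P)\ge0$ for every $x$.

Optimality of $P$ therefore requires
$$\tau(\gamma+\varepsilon)-\tau(\alpha-\varepsilon)\ge c\Big(1-\frac{\varepsilon}{1-\gamma-\varepsilon}\Big).$$
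Letting $\varepsilon\to0$ gives $\tau(\gamma)-\tau(\alpha)\ge c$. ∎

### Proof of Proposition 5

Write $\alpha=*$ when a rank is assigned to itself, and put $M_P(*,r)=P(r)$. A plan is a probability measure, with uniform $r$-marginal, on the compact set
$$\{(\alpha,r):0\le\alpha\le r\le1\}\ \sqcup\ (\{*\}\times[0,1]).$$
Plans form a convex set that is compact under weak convergence. By definition, $\int\omega_\pi P=\int M_P\,d\pi$. Choosing a minimizer in (W) measurably gives
$$\int W_P=\min_\pi\int\omega_\pi P.$$

For nondecreasing $P$, the function $M_P$ is bounded, and it is continuous except at points whose $r$-coordinate lies in a countable set. Hence $\int\omega_\pi P$ is continuous in $\pi$. By bounded convergence, it is also continuous in $P$ under $L^1$ convergence of nondecreasing functions. The set $\mathcal P$ is convex and closed, and by Helly's selection theorem it is compact in $L^1$.

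The minimax theorem for separately continuous biaffine functions on compact convex sets (Sion 1958) now gives
$$V=\min_{\pi_1,\dots,\pi_n}\ \max_{P\in\mathcal P}\ \sum_i\int s_iP_i.$$

For nondecreasing $P_i$, integration by parts gives $\int s_iP_i\le\int\hat s_iP_i$. Equality holds if $P_i$ is constant on every interval on which $\hat s_i$ is constant. The rule that maximizes the total score, with ties broken by a fixed order on $\mathcal X$, induces a nondecreasing $P_i$ with this property. The inner maximum is therefore $\mathbb E\max_x\sum_ix_i\hat s_i(r_i)$.

Finally, take minimizing plans and a solution $P$ of (OPT). Then
$$V\le\sum_i\int s_iP_i\le\sum_i\int\hat s_iP_i\le\mathbb E\max_{x\in\mathcal X}\sum_ix_i\hat s_i(r_i)=V.$$
All the inequalities are equalities, so any rule that induces $P$ maximizes the total score almost surely. ∎
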